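\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\CN}{\mathsf{C}_{\mathbb{N}}}
\newcommand{\KN}{\mathsf{K}_{\mathbb{N}}}
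\newcommand{\uequiv}{\equiv_{\mathrm{W}}}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\uless}{<_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
\newcommand{\suequiv}{\equiv_{\mathrm{sW}}}
\newcommand{\fopart}{{}^1}
\newcommand{\FPROB}{\mathcal{F}}

\begin{document}

\title[The first-order parts of Ramsey's theorem]{The first-order parts of Ramsey's theorem in the Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first-order parts of Ramsey's theorem and stable Ramsey's theorem for arbitrarily many colors, in every exponent, whether or not the number of colors is given with the instance. This answers a question of Dzhafarov, Solomon, and Yokoyama. In every exponent $n \geq 2$, these first-order parts lie strictly between the previously known bounds. For a fixed number of colors, we locate the first-order part to within one color, and prove that it is not a join of parallel and compositional products of jumps of the standard choice problems on numbers.
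\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the number-theoretic content of Ramsey's theorem under Weihrauch reducibility. In reverse mathematics, the corresponding question is settled when the number of colors is arbitrary. For pairs the first-order strength is $\mathsf{B}\Sigma^0_3$, with the conservation half due to Slaman and Yokoyama \cite{SY}, and for larger exponents it is arithmetical induction.

Dzhafarov, Solomon, and Yokoyama \cite{DSY} brought questions of this kind into computable analysis. They showed that among the problems with numerical solutions that reduce to a given problem $\sP$ there is a strongest one, the \emph{first-order part} $\fopart\sP$. They computed it for the jumps of weak K\"{o}nig's lemma and of the Turing jump problem. For Ramsey's theorem they obtained bounds \cite[Theorem 4.5]{DSY}: if $n \geq 2$ and $\sP$ is any of the four versions $\SRT^n_+$, $\RT^n_+$, $\SRT^n_\NN$, $\RT^n_\NN$ defined below, then
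\begin{equation}\label{eq:DSY}
	(\C_2^{(n)})^* \ured \fopart\sP \ured (\C_2^*)^{(n)}.
\end{equation}
They asked for a more precise characterization \cite[Question 4.6]{DSY}.

The closest other work is that of Brattka and Rakotoniaina \cite{BR}, on which these bounds rest, and that of Sold\`{a} and Valenti \cite[Section 7]{SV}, who found the upper bound independently for a fixed number of colors and studied $\fopart\RT^2_2$ in more detail. More recently, Cholak \cite{Cholak} has extracted Weihrauch reductions from the proofs that Ramsey's theorem implies bounding schemes.

Here we compute all four first-order parts exactly. We first fix notation, for which we follow \cite{DSY}. Further background can be found in Brattka, Gherardi, and Pauly \cite{BGP} and in Dzhafarov and Mummert \cite{DM}.

A \emph{problem} is a partial multifunction on $\omega^\omega$. We write $\sQ \ured \sP$ if there are Turing functionals $\Phi$ and $\Psi$, the \emph{forward} and \emph{backward} functionals, such that $\Phi$ maps each $\sQ$-instance $f$ to a $\sP$-instance, and $\Psi(f,g)$ solves $f$ whenever $g$ solves $\Phi(f)$. The parallel product, join, and finite parallelization are written $\times$, $\sqcup$, and ${}^*$. An instance of the \emph{compositional product} $\sP * \sQ$ consists of a $\sQ$-instance and a code for a continuous map taking each of its solutions to a $\sP$-instance. A solution consists of a solution to the former and a solution to the resulting $\sP$-instance. Thus the factors of a compositional product are applied from right to left.

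The class $\FPROB$ of \emph{first-order} problems consists of those whose solutions are numbers. We code finite objects by numbers, so $\FPROB$ is closed under all the operations just listed.

\begin{definition}[Dzhafarov, Solomon, and Yokoyama \cite{DSY}, Definition 2.1]
An instance of $\fopart\sP$ is a triple $\seq{f,\Phi,\Psi}$ such that $\Phi(f)$ is a $\sP$-instance and $\Psi(f,g)(0)$ converges for each of its solutions $g$. The solutions to this triple are the resulting values $\Psi(f,g)(0)$.
\end{definition}

An instance of the \emph{$r$th jump} $\sP^{(r)}$ is an $f \in \omega^\omega$ together with an index for computing a $\sP$-instance from $f^{(r)}$. The jumps of the choice problems and of $\LPO$ can be described as follows, with all sets and sentences given by indices.
\begin{itemize}
	\item $\C_k^{(r)}$ asks for an element of a nonempty $\Pi^{0,f}_{r+1}$ subset of $k$.
	\item $\CN^{(r)}$ asks for an element of a nonempty $\Pi^{0,f}_{r+1}$ subset of $\omega$.
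	\item $\KN^{(r)}$ asks for an element of a nonempty $\Pi^{0,f}_{r+1}$ subset of $b$, where the number $b$ is the output of a given $f^{(r)}$-computation.
	\item $\LPO^{(r)}$ asks for the truth value of a $\Sigma^{0,f}_{r+1}$ sentence.
\end{itemize}
It is standard that $\KN^{(r)} \uequiv (\C_2^*)^{(r)} \ured \WKL^{(r)}$ and that $\LPO^{(r)} \ured \CN^{(r)} \ured \KN^{(r+1)}$. We write $\TJ$ for the problem $f \mapsto f'$, and $\BWT_k$ for the problem of finding a value that a given $g : \omega \to k$ takes infinitely often.

\begin{definition}
Fix $n,k \geq 1$.
\begin{enumerate}
	\item $\RT^n_k$ asks for an infinite homogeneous set for a coloring $c : [\omega]^n \to k$.
	\item $\RT^n_+ = \bigsqcup_k \RT^n_k$, so the number of colors is part of the instance.
	\item $\RT^n_\NN$ asks for an infinite homogeneous set for a coloring $c : [\omega]^n \to \omega$ with finite range. No bound on the range is given.
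	\item $\SRT^n_k$, $\SRT^n_+$, and $\SRT^n_\NN$ are the restrictions of these problems to \emph{stable} colorings, those for which $\lim_y c(\vec{x},y)$ exists for all $\vec{x} \in [\omega]^{n-1}$.
\end{enumerate}
\end{definition}

\noindent For $n = 1$, each of these is already equivalent to a first-order problem, namely that of finding a cluster point or the limit of a sequence of colors \cite[Proposition 3.4]{BR}. Our main theorem covers all other exponents.

\begin{theorem}\label{thm:main}
Fix $n \geq 2$.
\begin{enumerate}
	\item $\fopart\RT^n_+ \uequiv \bigsqcup_{k} \bigl(\C_k^{(n)} * \KN^{(n-1)} * \C_k^{(n)}\bigr)$.
	\item $\fopart\SRT^2_+ \uequiv \bigsqcup_k (\CN * \C_k'')$, while $\fopart\SRT^n_+ \uequiv \fopart\RT^n_+$ if $n \geq 3$.
	\item $\fopart\RT^n_\NN \uequiv (\fopart\RT^n_+) * \CN$ and $\fopart\SRT^n_\NN \uequiv (\fopart\SRT^n_+) * \CN$.
	\item If $n \geq 3$, then
	\[
		(\C_2^{(n)})^* \uless \fopart\SRT^n_+ \uequiv \fopart\RT^n_+ \uless \fopart\SRT^n_\NN \uequiv \fopart\RT^n_\NN \uless (\C_2^*)^{(n)}.
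	\]
	If $n = 2$, the four first-order parts have distinct degrees, all strictly between the bounds in \eqref{eq:DSY}, and $\fopart\RT^2_+$ is incomparable with $\fopart\SRT^2_\NN$.
\end{enumerate}
\end{theorem}

The proof goes through a pigeonhole principle $\PP_k$ for paths in labeled trees, introduced in Section~\ref{sec:PP}. We prove parts (1)--(3) in Section~\ref{sec:class} and part (4) in Section~\ref{sec:traces}. In Section~\ref{sec:fixed} we fix the number of colors, and show that for $n,k \geq 2$,
\[
	\PP_{k-1}^{(n-1)} \uless \fopart\RT^n_k \uless \PP_k^{(n-1)}.
\]
We do not obtain an exact formula for $\fopart\RT^n_k$. Instead, we prove that it has no formula of the kind in part (1), and we determine exactly which first-order problems $\RT^n_k$ can solve in parallel with $\LPO^{(n-2)}$.

We will use the following known facts. Here and throughout, reductions involving a parameter $k$ are uniform in $k$.

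\begin{proposition}\label{prop:known}
\
\begin{enumerate}
	\item \textup{(\cite[Theorem 2.2]{DSY})} If $\sQ \in \FPROB$, then $\sQ \ured \sP$ if and only if $\sQ \ured \fopart\sP$.
	\item \textup{(\cite[Section 4]{SV}; see \cite[Proposition 2.5]{DSY})} If $\sQ \in \FPROB$, then $\fopart(\sP * \sQ) \uequiv (\fopart\sP) * \sQ$.
	\item \textup{(\cite[Corollary 11.11]{BGM}, \cite[Proposition 3.4]{BR})} $\C_k' \uequiv \BWT_k \uequiv \RT^1_k$. In fact, given a nonempty $\Pi^{0,f}_2$ set $I \subseteq k$, we can uniformly $f$-compute a $g : \omega \to k$ such that every value taken infinitely often by $g$ lies in $I$.
	\item \textup{(\cite[Section 4]{BR})} $\RT^n_k \ured \RT^j_k * \WKL^{(n-j)}$ for $1 \leq j \leq n$.
	\item \textup{(\cite[Section 3]{BR})} $\C_k^{(n)} \ured \SRT^n_k$ for $n \geq 2$.
\end{enumerate}
\end{proposition}

\noindent Part (4) comes from iterating $\RT^{j+1}_k \ured \RT^j_k * \WKL'$, since the $r$-fold compositional product of $\WKL'$ is equivalent to $\WKL^{(r)}$. For part (5), apply (3) relative to $f^{(n-1)}$ and write $g(x_0) = \lim_{x_1} \cdots \lim_{x_{n-1}} c(x_0,\ldots,x_{n-1})$ with $c$ computable in $f$. Then $g$ has constant value $i$ on every infinite $c$-homogeneous set of color $i$.

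We also use the low basis theorem of Jockusch and Soare \cite{JS} in its uniform form: given an index for an infinite $Z$-computable binary tree, $Z'$ uniformly computes a path $p$ together with $(Z \oplus p)'$.

Two conventions will be in force. First, when we apply $\WKL^{(r)}$ to an $f^{(r)}$-computable tree, we may assume that it returns $f^{(r)}$ along with a path, since $f^{(r)}$ can be coded into all the paths. Second, an instance of $\sP^{(r)}$ will sometimes be given as $\Phi_e(f)$ when we do not know that this is an instance, or even total. From $e$ we can still find an $f^{(r)}$-computation that produces the intended $\sP$-instance whenever there is one. So for choice problems the associated $\Pi^{0,f}_{r+1}$ set is always defined, though it may be empty, and the computation of a bound may diverge.

\section{A pigeonhole principle for paths}\label{sec:PP}

By Proposition~\ref{prop:known}(4), Ramsey's theorem can be solved by a compactness argument followed by the pigeonhole principle. We begin by finding the first-order part of this combination.

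Given $\lambda : 2^{<\omega} \to \omega$, we call its nonzero values \emph{labels}, and think of $0$ as a blank. For a finite or infinite binary sequence $p$, let $L(p)$ be the set of labels that $\lambda$ assigns to initial segments of $p$.

\begin{definition}
For $k \geq 1$, the \emph{path pigeonhole principle} $\PP_k$ is the following first-order problem:
\begin{itemize}
	\item the instances are pairs $\seq{T,\lambda}$, where $T \subseteq 2^{<\omega}$ is an infinite tree and $\lambda : 2^{<\omega} \to \omega$, such that for each $p \in [T]$ we have $|L(p)| \leq k$ and $\lambda(p \res t) \neq 0$ for infinitely many $t$;
	\item the solutions are the labels $a$ for which there is a $p \in [T]$ with $\lambda(p \res t) = a$ for infinitely many $t$.
\end{itemize}
\end{definition}

\noindent The bound $k$ applies to each path separately. The tree as a whole may carry infinitely many labels.

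\begin{proposition}\label{prop:PPfo}
For all $k \geq 1$ and $r \geq 0$, $\PP_k^{(r)} \uequiv \fopart(\RT^1_k * \WKL^{(r)})$.
\end{proposition}

\begin{proof}
We may replace $\RT^1_k$ by $\BWT_k$. Given an instance of $\PP_k^{(r)}$, use $\WKL^{(r)}$ to obtain $\lambda$ and a path $p \in [T]$. Number the labels along $p$ in order of first appearance. This turns the sequence of nonzero values $\lambda(p \res t)$ into a function $\omega \to k$, and $\BWT_k$ returns the number of a label that occurs infinitely often. Since $\PP_k^{(r)} \in \FPROB$, this proves one direction.

Conversely, suppose $\sQ \in \FPROB$ and $\sQ \ured \BWT_k * \WKL^{(r)}$. From a $\sQ$-instance $q$, the reduction produces an infinite $q^{(r)}$-computable tree $T$. For each $p \in [T]$ it produces a coloring $c_p : \omega \to k$ and a partial function $a_p$ on $k$, both uniformly computable in $q \oplus p$, such that $a_p(i)$ converges to a solution to $q$ whenever $c_p^{-1}(i)$ is infinite.

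With oracle $q \oplus p$, enumerate without repetition the numbers $x$ for which $a_p(c_p(x))$ converges. Arrange that step $t$ reads only $p \res t$ and enumerates at most one number. Let $\lambda(p \res t) = a_p(c_p(x)) + 1$ if $x$ is enumerated at step $t$, and let $\lambda(p \res t) = 0$ if nothing is. This defines a total $q$-computable $\lambda$.

Along each $p \in [T]$ there are at most $k$ labels, and infinitely many $x$ are enumerated. So $\seq{T,\lambda}$ is a $\PP_k$-instance. A label that occurs infinitely often along $p$ equals $a_p(i)+1$ for some $i$ with $c_p^{-1}(i)$ infinite, and hence gives a solution to $q$.
\end{proof}

We next compare $\PP_k$ with choice problems. The key step is to pass to the paths that carry as few labels as possible, since on these all the labels appear by a fixed level.

\begin{proposition}\label{prop:PPchoice}
For all $k \geq 1$ and $r \geq 0$,
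\[
	\PP_k^{(r)} \ured \C_k^{(r+1)} * \KN^{(r)} * \C_k^{(r+1)} \ured \PP_{k^2}^{(r)}.
\]
\end{proposition}

\begin{proof}
For the first reduction, let $\seq{T,\lambda}$ be a $\PP_k$-instance computable in $Z = f^{(r)}$. For $s \leq k$, let $T_s = \set{\sigma \in T : |L(\sigma)| \leq s}$. These are $Z$-computable trees, with $T_0$ finite and $T_k$ infinite. The least $s \in \set{1,\ldots,k}$ with $T_s$ infinite is computable from $Z'$, so we can obtain it from $\C_k^{(r+1)}$.

Given $s$, the oracle $Z$ can find a $t$ such that $T_{s-1}$ has no string of length $t$. Consider the pairs $\seq{\sigma,L(\sigma)}$ where $\sigma \in 2^t$ extends to a path through $T_s$. They form a nonempty $\Pi^{0,Z}_1$ set with a $Z$-computable bound, so $\KN^{(r)}$ returns one of them. Then $|L(\sigma)| = s$, and so $L(p) = L(\sigma)$ for every $p \in [T_s]$ extending $\sigma$.

By the low basis theorem, $Z'$ computes $(Z \oplus p)'$ for one such $p$, uniformly in $s$ and $\sigma$. The set of labels occurring infinitely often along this $p$ is $\Pi^{0,Z \oplus p}_2$, and hence uniformly $\Pi^{0,Z'}_1$. It is a nonempty subset of $L(\sigma)$, which is a known set of size at most $k$. So a second application of $\C_k^{(r+1)}$ finds a solution.

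For the second reduction, let $f$ be an instance of the compositional product, and let $Z = f^{(r)}$. Uniformly in $i < k$ and $j \in \omega$, we have a $\Pi^{0,Z}_2$ set $I \subseteq k$, possibly divergent $Z$-computations $b_i$, $\Pi^{0,Z}_1$ sets $J_i$, and $\Pi^{0,Z}_2$ sets $M_{i,j} \subseteq k$. The set $I$ is nonempty. If $i \in I$, then $b_i$ converges, $\emptyset \neq J_i \subseteq b_i$, and $M_{i,j} \neq \emptyset$ for all $j \in J_i$. We must find $i \in I$, $j \in J_i$, and $\ell \in M_{i,j}$.

If $b_i$ converges, let $J_i[s]$ be the set of numbers below $b_i$ not removed from $J_i$ by stage $s$. Consider the $\Pi^{0,Z}_1$ class of all tuples $p = \seq{p_0,\ldots,p_{k-1}}$ of sets such that, for all $i$ and $s$, if $b_i$ converges and $J_i[s] \neq \emptyset$ then $p_i$ has a least element and it lies in $J_i[s]$. This class is nonempty, because for each $i$ the sets $J_i[s]$ are finite and decreasing. Use $\WKL^{(r)}$ to obtain $Z$ and a member $p$. Note that $\min p_i \in J_i$ for all $i \in I$. The set
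\[
	\set{\seq{i,\ell} \in k \times k : i \in I \wedge (\forall j)[j = \min p_i \to \ell \in M_{i,j}]}
\]
is therefore nonempty, and it is $\Pi^{0,Z \oplus p}_2$. Use $\C_{k^2}'$ to find an element $\seq{i,\ell}$, and output $i$, $\min p_i$, and $\ell$. We have reduced a first-order problem to $\RT^1_{k^2} * \WKL^{(r)}$, so Proposition~\ref{prop:PPfo} applies.
\end{proof}

\section{Classifying the first-order parts}\label{sec:class}

The preceding section gives an upper bound on $\fopart\RT^n_k$. We now show that one additional color is enough to attain it.

\begin{theorem}\label{thm:sandwich}
For all $n \geq 2$ and $k \geq 1$,
\[
	\fopart\RT^n_k \ured \PP_k^{(n-1)} \ured \RT^n_{k+1}.
\]
If $n \geq 3$, then also $\PP_k^{(n-1)} \ured \SRT^n_{k+1}$.
\end{theorem}

The additional color will never be the color of a solution. This device appears in Brattka and Rakotoniaina \cite[Theorem 3.24]{BR}. Let $\mathsf{R}^n_k$ be the restriction of $\RT^n_{k+1}$ to colorings with no infinite homogeneous set of color $k$, and let $\mathsf{SR}^n_k$ be its further restriction to stable colorings. The main case is that of pairs.

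\begin{proposition}\label{prop:pairs}
For all $k \geq 1$, $\PP_k' \ured \mathsf{R}^2_k$.
\end{proposition}

\begin{proof}
Let $\seq{T,\lambda}$ be an $f'$-computable $\PP_k$-instance, with $f$-computable limit approximations $T[x]$ and $\lambda[x]$. For each $x$, choose $\sigma_x \in 2^x$ so as to maximize the largest $m \leq x+1$ such that $\sigma_x \res t \in T[x]$ for all $t < m$. Since $T$ is an infinite tree, for each $t$ we have $\sigma_x \res t \in T$ for all sufficiently large $x$. Let
\[
	u_x = \seq{\lambda[x](\sigma_x \res t) : t < x}.
\]

For a finite or infinite sequence $w$, let $a_0(w),a_1(w),\ldots$ be its distinct nonzero entries in order of first appearance. Write $v \wedge w$ for the longest common initial segment of $v$ and $w$. For $x < y$, define
\[
	c(x,y) =
	\begin{cases}
		i & \text{if $i < k$ and the last nonzero entry of $u_x \wedge u_y$ is $a_i(u_x \wedge u_y)$},\\
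		k & \text{if there is no such $i$}.
	\end{cases}
\]
This coloring is uniformly $f$-computable. Let $H$ be an infinite homogeneous set, say of color $i$. We claim that $i < k$ and that $a_i(u_{\min H})$ is a solution to $\seq{T,\lambda}$. This suffices, since that number is computable from $f$ and $H$.

By compactness, there is an infinite $X \subseteq H$ along which $\sigma_x$ converges to some $p \in 2^\omega$. Then $p \in [T]$, and along $X$ the strings $u_x$ converge to $u = \seq{\lambda(p \res t) : t \in \omega}$. For each $x \in X$ we have $u_x \wedge u_y = u_x \wedge u$ for all sufficiently large $y \in X$, and the length of $u_x \wedge u$ tends to infinity along $X$.

Now $u$ has infinitely many nonzero entries, with at most $k$ distinct values. So some pair from $X$ has a color below $k$, and thus $i < k$. It follows that for every $x \in X$, the last nonzero entry of $u_x \wedge u$ is $a_i(u)$. The positions of these entries are unbounded, so $a_i(u)$ occurs infinitely often in $u$ and is a solution. Finally, $c(x,y) = i$ implies $a_i(u_x) = a_i(u_y)$. Hence $a_i(u_x)$ is the same for all $x \in H$, and for $x \in X$ it equals $a_i(u)$.
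\end{proof}

To raise the exponent we use Jockusch's coding of the jump into colorings of triples \cite{Jockusch}. The coding can share the color $k$, so no further color is needed.

\begin{proposition}\label{prop:step}
For all $n \geq 2$ and $k \geq 1$, $\mathsf{R}^n_k * \TJ \ured \mathsf{SR}^{n+1}_k$.
\end{proposition}

\begin{proof}
Suppose $c = \Delta(f')$ is an instance of $\mathsf{R}^n_k$. We must find $f'$ and a solution to $c$. Let $\seq{A_s : s \in \omega}$ be the standard $f$-computable enumeration of $f'$. For $\vec{x} = \seq{x_0,\ldots,x_{n-1}} \in [\omega]^n$ and $z > x_{n-1}$, let $d(\vec{x},z) = \Delta(A_z)(\vec{x})$ if $A_{x_1} \res x_0 = A_z \res x_0$ and this computation converges within $z$ steps to a value at most $k$. Otherwise let $d(\vec{x},z) = k$. Then $d$ is $f$-computable and stable, with
\[
	\lim_z d(\vec{x},z) =
	\begin{cases}
		c(\vec{x}) & \text{if } A_{x_1} \res x_0 = f' \res x_0,\\
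		k & \text{otherwise}.
	\end{cases}
\]

Let $H$ be infinite and $d$-homogeneous of color $i$, so that this limit is $i$ for all $\vec{x} \in [H]^n$. On a sufficiently sparse infinite subset of $H$, the first case always applies. That subset is $c$-homogeneous of color $i$, so $i < k$. But then the first case applies to all $\vec{x} \in [H]^n$. Hence $H$ is $c$-homogeneous, and $f' \res x = A_y \res x$ for all $x < y$ in $H$. So $f \oplus H$ uniformly computes $f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
The first reduction follows from Proposition~\ref{prop:known}(4) with $j = 1$ and Proposition~\ref{prop:PPfo}. For the others, we show by induction on $n \geq 2$ that $\PP_k^{(n-1)} \ured \mathsf{R}^n_k$. The base case is Proposition~\ref{prop:pairs}. Given the claim for $n$, Proposition~\ref{prop:step} yields
\[
	\PP_k^{(n)} \ured \PP_k^{(n-1)} * \TJ \ured \mathsf{R}^n_k * \TJ \ured \mathsf{SR}^{n+1}_k.
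\]
This is the claim for $n+1$, with a stable coloring.
\end{proof}

Stable colorings of pairs are not covered by the lower bound in Theorem~\ref{thm:sandwich}. They satisfy an analogous result with a different problem in the middle.

\begin{proposition}\label{prop:stablepairs}
For all $k \geq 1$, $\fopart\SRT^2_k \ured \CN * \C_k'' \ured \SRT^2_{k+1}$.
\end{proposition}

\begin{proof}
Let $\seq{f,\Phi,\Psi}$ be an instance of $\fopart\SRT^2_k$, and let $c = \Phi(f)$. The sets $A_i = \set{x : \lim_y c(x,y) = i}$ are uniformly $\Delta^{0,f}_2$, so $\C_k''$ finds an $i$ with $A_i$ infinite. Consider the pairs $\seq{\sigma,s}$ with $\sigma \in 2^{<\omega}$ and $s \geq |\sigma|$ such that
\begin{itemize}
	\item $\Psi(f,\sigma)(0)$ converges within $s$ steps;
	\item $c(x,y) = i$ whenever $x < y$, $\sigma(x) = 1$, and either $\sigma(y) = 1$ or $y \geq s$.
\end{itemize}
These form a $\Pi^{0,f}_1$ set. It is nonempty, because $A_i$ contains an infinite homogeneous set of color $i$. Use $\CN$ to find a member $\seq{\sigma,s}$. By successively adding large elements of $A_i$, we can extend $\sigma$ to an infinite homogeneous set. So $\Psi(f,\sigma)(0)$ is a solution.

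For the second reduction, an instance $f$ of $\CN * \C_k''$ gives a nonempty $\Pi^{0,f}_3$ set $I \subseteq k$ and uniformly $f$-c.e.\ sets $V_i$, with $V_i \neq \omega$ for $i \in I$. We must find $i \in I$ and a number outside $V_i$. By Proposition~\ref{prop:known}(3) relative to $f'$, there is an $f$-computable $g : \omega^2 \to k$ such that $\lim_y g(x,y)$ exists for all $x$ and lies in $I$ for almost all $x$. Let $m_i(s)$ be the least number not enumerated into $V_i$ by stage $s$. This is nondecreasing in $s$, and eventually constant if $i \in I$.

Let $c(x,y) = i$ if $g(x,y) = i$ and $m_i(x) = m_i(y)$, and let $c(x,y) = k$ if there is no such $i$. Then $c$ is stable, and only finitely many $x$ have limit color $k$. So an infinite homogeneous set $H$ has some color $i < k$. Every $x \in H$ has $\lim_y g(x,y) = i$, so $i \in I$. Also $m_i$ is constant on $H$, so $m_i(\min H) \notin V_i$.
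\end{proof}

It remains to account for not knowing the number of colors.

\begin{proposition}\label{prop:N}
For all $n \geq 2$, $\RT^n_\NN \uequiv \RT^n_+ * \CN$ and $\SRT^n_\NN \uequiv \SRT^n_+ * \CN$.
\end{proposition}

\begin{proof}
For the reductions from left to right, use $\CN$ to find a bound on the range of the coloring.

Conversely, suppose we are given an enumeration of a set $V \neq \omega$ and procedures $c_j$ that compute colorings with finite range for all $j \notin V$. Let $m(s)$ be the least number not enumerated by stage $s$, and let $m^* = \lim_s m(s)$. Given $\vec{x} \in [\omega]^n$, let $j = m(x_0)$. If $m(x_{n-1}) \neq j$, let $d(\vec{x}) = 0$. Otherwise, wait until either $c_j(\vec{x})$ converges or $j$ enters $V$. Let $d(\vec{x}) = c_j(\vec{x})+1$ if the former is seen first, and $d(\vec{x}) = 0$ if the latter is.

If $m(x_0) = m^*$, then $d(\vec{x}) = c_{m^*}(\vec{x})+1$. Of the remaining tuples, all but finitely many have color $0$. So $d$ has finite range, and it is stable if $c_{m^*}$ is. An infinite $d$-homogeneous set $H$ has nonzero color, as we see by looking at its large elements. Since $n \geq 2$, this forces $m(\min H) = m^*$. Thus $H$ gives us $m^* \notin V$, and $H$ is homogeneous for $c_{m^*}$.
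\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
An instance of a join specifies its component, so $\fopart(\bigsqcup_k \sP_k) \uequiv \bigsqcup_k \fopart\sP_k$. As all our reductions are uniform in $k$, Theorem~\ref{thm:sandwich} gives
\[
	\fopart\RT^n_+ \uequiv \bigsqcup_k \PP_k^{(n-1)},
\]
and the same for $\fopart\SRT^n_+$ when $n \geq 3$. Part (1) now follows from Proposition~\ref{prop:PPchoice}, and the rest of part (2) from Proposition~\ref{prop:stablepairs}. Part (3) follows from Propositions~\ref{prop:N} and~\ref{prop:known}(2).
\end{proof}

\section{Traces and separations}\label{sec:traces}

To separate the degrees we have found, we ask how many jumps are needed to list finitely many candidates for a solution. This adapts the familiar notion of a trace from computability theory. With no jumps, it is a form of the known argument that $\CN$ does not reduce to a problem with finite codomain (see Sold\`{a} and Valenti \cite[Section 2]{SV}).

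\begin{definition}
An \emph{$r$-trace} for $\sP \in \FPROB$ is a family of finite sets $U(f,e)$, for $f \in \omega^\omega$ and $e \in \omega$, such that
\begin{itemize}
	\item $U(f,e)$ is c.e.\ in $f^{(r)}$, uniformly in $f$ and $e$;
	\item if $\Phi_e(f)$ is a $\sP$-instance, then $U(f,e)$ contains a solution to it.
\end{itemize}
The trace has \emph{width $w$} if every $U(f,e)$ has at most $w$ elements.
\end{definition}

\noindent Clearly, an $r$-trace is also an $(r+1)$-trace.

\begin{proposition}\label{prop:traces}
The following hold for first-order problems.
\begin{enumerate}
	\item If $\sQ \ured \sP$ and $\sP$ has an $r$-trace (of width $w$), then so does $\sQ$.
	\item If $\sP$ and $\sQ$ have $r$-traces (of widths $v$ and $w$), then $\sP * \sQ$ and $\sP \times \sQ$ have $r$-traces (of width $vw$). If $\sP_k$ has an $r$-trace uniformly in $k$, then $\bigsqcup_k \sP_k$ has an $r$-trace.
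	\item $\C_k^{(r)}$ has a $0$-trace of width $k$, and $\KN^{(r)}$ has an $r$-trace. Each of $\C_k^{(r)}$, $\KN^{(r)}$, and $\CN^{(r)}$ has an $(r+1)$-trace of width $1$.
	\item $\CN^{(r)}$ has no $r$-trace, and $\C_{w+1}^{(r)}$ has no $r$-trace of width $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), compose $\Phi_e$ with the forward functional, enumerate the trace for the resulting index, and apply the backward functional to each element. Enumerate the values that converge.

For (2), enumerate the trace for the $\sQ$-instance. For each element $y$, compute an index for the purported $\sP$-instance determined by $y$, and pair $y$ with each element of its trace. This handles $\sP * \sQ$, and $\sP \times \sQ \ured \sP * \sQ$. For a join, wait for $\Phi_e(f)$ to specify $k$ and then use the trace for $\sP_k$.

For (3), in the first two cases enumerate all numbers below $k$, or below the bound once it converges. In the last case, use $f^{(r+1)}$ to search for the least element of the given $\Pi^{0,f}_{r+1}$ set.

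For (4), suppose $U$ is such a trace, and let $D$ be $\omega$ or $w+1$ respectively. Let $h$ be a computable function such that $\Phi_{h(e)}(\emptyset)$ presents the set $D \setminus W_e^{\emptyset^{(r)}}$. By the recursion theorem, there is an $e$ with $W_e^{\emptyset^{(r)}} = U(\emptyset,h(e))$. This set is too small to cover $D$. So $\Phi_{h(e)}(\emptyset)$ is an instance, and its trace contains no solution.
\end{proof}

For $\PP_k^{(r)}$, the list of candidates can be computed outright, which gives a stronger conclusion. For related results on products of pigeonhole principles, see Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly \cite{DGHPP}.

\begin{proposition}\label{prop:count}
If $m_1 \cdots m_\ell > k$, then $\C_{m_1}^{(r+1)} \times \cdots \times \C_{m_\ell}^{(r+1)} \nured \PP_k^{(r)}$.
\end{proposition}

\begin{proof}
Suppose there is a reduction, taking an instance $q$ to a $q^{(r)}$-computable $\PP_k$-instance $\seq{T,\lambda}$. Using $q^{(r+1)}$, search for a set $S$ of size at most $k$ such that the tree $\set{\sigma \in T : L(\sigma) \subseteq S}$ is infinite. Such an $S$ exists, and any such $S$ contains a solution to $\seq{T,\lambda}$. The same oracle decides on which elements of $S$ the backward functional converges. So we have a procedure that computes from $q^{(r+1)}$ a complete list of at most $k$ tuples, one of which solves $q$.

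By the recursion theorem, define a computable $q$ presenting $\Pi^0_{r+2}$ subsets of $m_1,\ldots,m_\ell$ as follows. With oracle $\emptyset^{(r+1)}$, run the procedure on $q$. Remove nothing unless it halts with a list of at most $k$ tuples. If it does, pick $\seq{a_1,\ldots,a_\ell} \in m_1 \times \cdots \times m_\ell$ not on the list, and for each $t$ remove everything but $a_t$ from the $t$th set. Then $q$ is an instance in either case. So the procedure halts with such a list, and this list misses the only solution to $q$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:colors}
For all $n \geq 2$ and $k,m \geq 1$, we have $\C_m^{(n)} \ured \RT^n_k$ if and only if $m \leq k$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:known}(5), Theorem~\ref{thm:sandwich}, and Proposition~\ref{prop:count}.
\end{proof}

\noindent That $\RT^n_{k+1} \nured \RT^n_k$ was shown independently by Brattka and Rakotoniaina \cite{BR}, Hirschfeldt and Jockusch \cite{HJ}, and Patey \cite{Patey}. The corollary shows that a first-order problem witnesses this separation.

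\begin{theorem}\label{thm:sep}
Fix $n \geq 2$.
\begin{enumerate}
	\item $\fopart\SRT^n_+ \nured (\C_2^{(n)})^*$.
	\item $\CN^{(n-1)} \nured \RT^n_\NN$, and hence $(\C_2^*)^{(n)} \nured \RT^n_\NN$.
	\item $\fopart\SRT^n_\NN \nured \RT^n_+$.
	\item $\fopart\RT^2_2 \nured \SRT^2_\NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use parts (1)--(3) of Theorem~\ref{thm:main} and Proposition~\ref{prop:traces} throughout.

For (1), $(\C_2^{(n)})^*$ has a $0$-trace. On the other hand, $\CN \ured \fopart\SRT^n_+$, and $\CN$ has no $0$-trace.

For (2), each of $\C_k^{(n)}$, $\KN^{(n-1)}$, and $\CN$ has an $(n-1)$-trace, the last because $n \geq 2$. Hence $\fopart\RT^n_\NN$ has one, while $\CN^{(n-1)}$ does not.

For (3), define $\sQ \in \FPROB$ as follows. The sequence $0^\omega$ is an instance, with solution $0$. For each $m$ and each $\C_{m+2}^{(n)}$-instance $q$, the sequence $0^m1q$ is an instance with the same solutions as $q$. Since $\CN$ can decide whether the input is $0^\omega$, we have $\sQ \ured \SRT^n_+ * \CN \uequiv \SRT^n_\NN$. Suppose $\sQ \ured \RT^n_+$. On input $0^\omega$, the forward functional specifies a number $k$ of colors after reading finitely many bits. Then $\C_{m+2}^{(n)} \ured \RT^n_k$ for all large $m$, contrary to Corollary~\ref{cor:colors}.

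For (4), let $\sQ$ be the problem whose instances are all $g \in \omega^\omega$. If $g$ has finite range, the solutions are the values it takes infinitely often. Otherwise, every number is a solution. The usual coloring of $\seq{x,y}$ according to whether $g(x) = g(y)$ shows that $\sQ \ured \RT^2_2$: given a homogeneous set $H$, output $g(\min H)$.

Suppose $\sQ \ured \SRT^2_\NN$, so that $\sQ \ured \bigl(\bigsqcup_k (\CN * \C_k'')\bigr) * \CN$. For a computable $g$, the oracle $\emptyset'$ can solve the first $\CN$-instance and so find $k$. Moreover, $\CN * \C_k''$ has a $1$-trace of width $k$, uniformly in $k$. Hence there are a partial $\emptyset'$-computable function $\kappa$ and uniformly $\Sigma^0_2$ sets $U_e$ with the following property. If $e$ is an index of a total computable $g$, then $\kappa(e)$ converges, $|U_e| \leq \kappa(e)$, and $U_e$ contains a $\sQ$-solution to $g$.

Let $\kappa_s(e)$ be a total computable approximation that converges to $\kappa(e)$ when the latter is defined. Let $R$ be a computable relation such that $j \notin U_e$ if and only if $R(e,j,t)$ holds for infinitely many $t$. Define $g_e(s)$ to be the least $j \leq \kappa_s(e)$ that maximizes $|\set{t < s : R(e,j,t)}|$. Every $g_e$ is total, and by the recursion theorem some $e$ is an index of $g_e$.

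For this $e$, the value $\kappa(e)$ is defined, so $g_e$ has finite range. Some $j \leq \kappa(e)$ lies outside $U_e$, so the maximum in the definition of $g_e(s)$ tends to infinity. Therefore $g_e$ takes each value in $U_e$ only finitely often. So $U_e$ contains no solution to $g_e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (4)]
Both $\fopart\RT^n_+$ and $\fopart\SRT^n_\NN$ lie between $\fopart\SRT^n_+$ and $\fopart\RT^n_\NN$. By parts (1) and (2) of Theorem~\ref{thm:sep}, the bounds in \eqref{eq:DSY} are strict for all four problems. For $n \geq 3$ the equivalences have already been proved, and part (3) gives the remaining strict inequality. For $n = 2$, parts (3) and (4) show that $\fopart\RT^2_+$ and $\fopart\SRT^2_\NN$ are incomparable, so all four degrees are distinct.
\end{proof}

Part (2) of Theorem~\ref{thm:sep} extends the non-reduction $\CN' \nured \RT^2_2$ of Sold\`{a} and Valenti \cite[Section 7]{SV} to all exponents and to an unknown number of colors. It matters here that instances of $\RT^n_\NN$ have finite range, as they do in \cite{BR} and \cite{DSY}. If a stable coloring of pairs were only required to have finitely many \emph{limit} colors, then the coding behind Proposition~\ref{prop:known}(5) would solve $\KN''$.

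We also note that $\RT^2_2 \ured \SRT^2_2 * \mathsf{COH}$, by the argument of Cholak, Jockusch, and Slaman \cite{CJS}. So part (4) gives a counterexample to the assertion, in the arXiv version of \cite[Proposition 3.8]{DSY}, that $\fopart(\sP * \sQ) \ured \fopart\sP$ for undiagonalizable $\sQ$. None of the results we cite depends on that assertion.

\section{A fixed number of colors}\label{sec:fixed}

Theorem~\ref{thm:sandwich} leaves a gap of one color. Our next result identifies what this color is used for: deciding a single $\Sigma^0_{n-1}$ sentence alongside another task costs all of it. The dichotomy in the proof is adapted from the proof by Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly \cite[Section 2]{DGHPP} that $\LPO \times \mathsf{NON} \nured \RT^2_2$, where $\mathsf{NON}$ asks for a set not computable from the instance.

\begin{theorem}\label{thm:quotient}
Fix $n \geq 2$, $k \geq 1$, and $\sQ \in \FPROB$. Then
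\[
	\LPO^{(n-2)} \times \sQ \ured \RT^n_{k+1} \quad\text{if and only if}\quad \sQ \ured \PP_k^{(n-1)}.
\]
\end{theorem}

\begin{proof}
An application of $\WKL^{(n-1)}$ supplies the $(n-1)$st jump of the input, which solves $\LPO^{(n-2)}$. So by Proposition~\ref{prop:PPfo},
\begin{equation}\label{eq:absorb}
	\LPO^{(n-2)} \times \PP_k^{(n-1)} \ured \PP_k^{(n-1)}.
\end{equation}
With Theorem~\ref{thm:sandwich}, this gives the implication from right to left.

For the converse, let $r = n-2$. By Proposition~\ref{prop:known}(4), we may fix a reduction of $\LPO^{(r)} \times \sQ$ to $\RT^2_{k+1} * \WKL^{(r)}$. By Proposition~\ref{prop:PPfo}, it suffices to show that $\sQ \ured \RT^1_k * \WKL^{(r+1)}$.

Let $q$ be a $\sQ$-instance, let $Z = q^{(r)}$, and let $\theta_e$ be the sentence asserting that $\Phi_e(Z)(0)$ converges. Applied to $\theta_e$ and $q$, the reduction produces an infinite $Z$-computable tree $T_e$ and, for each $p \in [T_e]$, a $(q \oplus p)$-computable coloring $c_{e,p} : [\omega]^2 \to k+1$. From $p$ and any infinite homogeneous set for $c_{e,p}$, the backward functional computes the truth value of $\theta_e$ and a solution to $q$.

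For $\sigma \in 2^{<\omega}$, let $F_\sigma = \set{x : \sigma(x) = 1}$. Call $\sigma$ an \emph{$(e,p,i)$-witness} if $c_{e,p}$ gives all pairs from $F_\sigma$ the color $i$, and the backward functional declares $\theta_e$ false when given $p$ and the initial segment $\sigma$ of a purported homogeneous set. For $p \in [T_e]$, this is a $\Sigma^{0,q \oplus p}_1$ condition. Let $\mathcal{C}_e$ be the class of all $\seq{p,g} \in [T_e] \times (k+1)^\omega$ such that for no $i \leq k$ is there an $(e,p,i)$-witness $\sigma$ with $F_\sigma \subseteq g^{-1}(i)$.

Each $\mathcal{C}_e$ is a $\Pi^{0,Z}_1$ class, and by compactness its emptiness is $\Sigma^{0,Z}_1$, uniformly in $e$ and $q$. By the recursion theorem, fix $e$, independent of $q$, such that
\[
	\theta_e \text{ is true if and only if } \mathcal{C}_e = \emptyset.
\]
The oracle $Z'$ decides whether $\mathcal{C}_e$ is empty. By the low basis theorem, it then computes a pair $\seq{p,g}$ together with $(Z \oplus p \oplus g)'$, where $\seq{p,g} \in \mathcal{C}_e$ if $\mathcal{C}_e \neq \emptyset$, and otherwise $p \in [T_e]$ and $g = 0^\omega$. Write $c = c_{e,p}$.

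Consider the pairs $\seq{j,d} \in (k+1) \times (k+1)^\omega$ such that
\[
	(\forall m)(\exists y > m)\,[\,g(y) = j \wedge (\forall x \leq m)\ c(x,y) = d(x)\,].
\]
They form a $\Pi^{0,Z'}_1$ class, which is nonempty by compactness. Use $\WKL^{(r+1)}$ to obtain $Z'$ and one such pair. Let $x_0 = 0$, let $x_{t+1}$ be the least $y$ as above for $m = x_t$, and let $X = \set{x_t : t \geq 1}$. Then $X \subseteq g^{-1}(j)$, and for every $x$ we have $c(x,y) = d(x)$ for almost all $y \in X$. Also, each $X_i = X \cap d^{-1}(i)$ is homogeneous of color $i$.

We claim that we can compute an $i \leq k$ for which $X_i$ is finite. First suppose $\mathcal{C}_e \neq \emptyset$, so that $\theta_e$ is false. If $X_j$ were infinite, then the backward functional would declare $\theta_e$ false on some initial segment $\sigma$ of $X_j$. This $\sigma$ would be an $(e,p,j)$-witness with $F_\sigma \subseteq g^{-1}(j)$, contrary to $\seq{p,g} \in \mathcal{C}_e$. So we can take $i = j$.

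Now suppose $\mathcal{C}_e = \emptyset$, so that $\theta_e$ is true. Since $\seq{p,d} \notin \mathcal{C}_e$, a search finds an $i$ and an $(e,p,i)$-witness $\sigma$ with $F_\sigma \subseteq d^{-1}(i)$. If $X_i$ were infinite, then the union of $F_\sigma$ with a tail of $X_i$ would be an infinite homogeneous set extending $\sigma$. On this set the backward functional would wrongly declare $\theta_e$ false. So $X_i$ is finite, and the claim is proved.

Thus $X \setminus X_i$ is infinite, and on it $d$ takes only the $k$ values other than $i$. One application of $\RT^1_k$ gives an infinite subset of some $X_\ell$. This is homogeneous for $c$, so the backward functional turns it into a solution to $q$.
\end{proof}

\begin{corollary}\label{cor:strict}
For all $n,k \geq 2$, $\PP_{k-1}^{(n-1)} \uless \fopart\RT^n_k \uless \PP_k^{(n-1)}$.
\end{corollary}

\begin{proof}
The reductions hold by Theorem~\ref{thm:sandwich}. The problem $\C_k^{(n)}$ reduces to $\fopart\RT^n_k$, but not to $\PP_{k-1}^{(n-1)}$ by Proposition~\ref{prop:count}. Hence $\LPO^{(n-2)} \times \C_k^{(n)}$ does not reduce to $\RT^n_k$, by Theorem~\ref{thm:quotient}. It does reduce to $\PP_k^{(n-1)}$, by \eqref{eq:absorb}.
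\end{proof}

One might still hope to describe $\fopart\RT^n_k$ by an expression like that in Theorem~\ref{thm:main}(1), with the parameters chosen more carefully. Our last result shows that this is impossible. By a \emph{choice term} we mean a problem built by finitely many uses of $\times$ and $*$ from the \emph{atoms} $\C_m^{(r)}$, $\KN^{(r)}$, and $\CN^{(r)}$, where $m \geq 2$ and $r \geq 0$.

\begin{theorem}\label{thm:noformula}
For all $n,k \geq 2$, $\fopart\RT^n_k$ is not Weihrauch equivalent to any finite or countable join of choice terms.
\end{theorem}

\begin{proof}
Suppose $\fopart\RT^n_k \uequiv \bigsqcup_t \sQ_t$, where each $\sQ_t$ is a choice term. We first reduce to a single term. Let $\sP$ be the problem with the instance $0^\omega$, solved by $0$, and the instances $0^N1q$ for $q$ an instance of $\fopart\RT^n_k$, solved by the solutions to $q$.

We check that $\sP \ured \RT^n_k$. Put $N = \infty$ if the input is $0^\omega$. Give $\vec{x} \in [\omega]^n$ the color $0$ if $x_{n-1} < N$, the color $1$ if $x_0 < N \leq x_{n-1}$, and its color under the coloring specified by $q$ if $N \leq x_0$. This is computable from the input. Let $H$ be an infinite homogeneous set. If its first $n$ elements are below $N$, then $H$ has color $0$, which forces $N = \infty$. Otherwise we find $N$, and $\set{x \in H : x \geq N}$ is homogeneous for the coloring specified by $q$, so it yields a solution to $q$.

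Hence $\sP \ured \bigsqcup_t \sQ_t$. On input $0^\omega$, the forward functional chooses some $t$ after reading finitely many bits. It follows that $\fopart\RT^n_k \uequiv \sQ_t$. Write $\sQ$ for this term.

The parallel product of any of the atoms of $\sQ$, counted with multiplicity, reduces to $\sQ$. By Corollary~\ref{cor:colors}, no atom is $\KN^{(r)}$ or $\CN^{(r)}$ with $r \geq n$. By \eqref{eq:DSY} we have $\sQ \ured \KN^{(n)}$, so $\sQ$ has an $(n+1)$-trace of width $1$. By Proposition~\ref{prop:traces}(4), no atom is then $\C_m^{(r)}$ with $r > n$. So the atoms with at least $n$ jumps can be listed as $\C_{m_1}^{(n)},\ldots,\C_{m_\ell}^{(n)}$.

Every other atom has an $n$-trace of width $1$. Thus $\sQ$ has an $n$-trace of width $m_1 \cdots m_\ell$, where the empty product is $1$. Since $\C_k^{(n)} \ured \sQ$, we get $m_1 \cdots m_\ell \geq k$.

On the other hand, Proposition~\ref{prop:PPfo} and Theorem~\ref{thm:sandwich} give
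\[
	\CN^{(n-2)} \ured \KN^{(n-1)} \ured \PP_1^{(n-1)} \ured \fopart\RT^n_2 \ured \sQ.
\]
So $\sQ$ has no $(n-2)$-trace, and therefore one of its atoms has none. By Proposition~\ref{prop:traces}(3), this atom is $\KN^{(n-1)}$, $\CN^{(n-2)}$, or $\CN^{(n-1)}$, and $\LPO^{(n-2)}$ reduces to each of these. Consequently,
\[
	\LPO^{(n-2)} \times \C_{m_1}^{(n)} \times \cdots \times \C_{m_\ell}^{(n)} \ured \RT^n_k.
\]
By Theorem~\ref{thm:quotient}, $\C_{m_1}^{(n)} \times \cdots \times \C_{m_\ell}^{(n)} \ured \PP_{k-1}^{(n-1)}$. This contradicts Proposition~\ref{prop:count}.
\end{proof}

For $n \geq 3$, Theorem~\ref{thm:sandwich} gives $\fopart\RT^n_k \ured \SRT^n_{k+1}$. So restricting to stable colorings costs at most one color, whereas for $n = 2$ no number of colors makes up for the restriction, by Theorem~\ref{thm:sep}(4). We leave open when that one color is needed.

\begin{question}
For which $n \geq 3$ and $k \geq 2$, if any, is $\fopart\SRT^n_k \uequiv \fopart\RT^n_k$?
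\end{question}

\end{document}
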